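\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A complete zero-one law for recurrence in shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the Gibbs measure of a H\"older potential on a mixing shift of finite type. For $\psi:\N\to\N$, let $R_\psi$ consist of the sequences whose first $\psi(n)$ digits reappear directly after the $n$-th digit for infinitely many $n$. We determine $\mu(R_\psi)$ for every $\psi$, with no monotonicity or growth assumption. It is zero or one according to the convergence or divergence of an explicit series built from $\psi$ and the entropy and variance of $\mu$. This replaces the sufficient conditions of Allen, Baker and B\'ar\'any by a necessary and sufficient one, and settles the critical case that they left open. We also give an almost sure asymptotic formula for the number of returns, with an error term of optimal order. In the last section both results are extended to Gibbs measures on self-conformal sets.
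\end{abstract}

\section{Introduction}

If a map $T$ preserves a Borel probability measure $\mu$ on a separable metric space $(X,d)$, then by Poincar\'e's Recurrence Theorem almost every orbit accumulates at its own starting point. Boshernitzan \cite{Bos} attached a rate to this statement, and Barreira and Saussol \cite{BarSau} related the rate to the local dimension of $\mu$. A finer problem is to fix radii $(r_n)$ and to ask for the measure of
\begin{equation}\label{eq:general}
\{x\in X: d(T^n x,x)\le r_n\text{ for infinitely many }n\in\N\}.
\end{equation}
In the related shrinking target problem the centre of the ball is fixed, and for many systems the answer is decided by the sum of the measures of the targets, see for example \cite{CheKle}. Criteria of this kind were proved for \eqref{eq:general} in \cite{BakFar,CWW,HLSW,KKP,KleZhe}. They rely on a uniformity property of the measure, typically Ahlfors regularity: $\mu(B(x,r))\asymp r^\delta$.

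Most Gibbs measures have no such property, and Allen, Baker and B\'ar\'any \cite{ABB} found that the answer then looks quite different. They considered a mixing shift of finite type $(\Sigma_A,\sigma)$, a function $\psi:\N\to\N$, and the set
\[
R_\psi:=\{\iii\in\Sigma_A: i_{n+1}\dots i_{n+\psi(n)}=i_1\dots i_{\psi(n)}\text{ for infinitely many }n\in\N\}.
\]
Their main theorem \cite[Theorem 2.2]{ABB} is a sufficient condition for $\mu(R_\psi)=1$. Together with a sufficient condition for $\mu(R_\psi)=0$, it gives the following threshold.

\begin{theorem}[Allen, Baker and B\'ar\'any, {\cite[Theorem 2.4]{ABB}}]\label{thm:ABB}
Let $\mu$ be a Gibbs measure with entropy $h$ and variance $\rho>0$, and let
\[
\psi(n)=\left\lfloor\frac{\log n}{h}+\frac{t}{h^{3/2}}\sqrt{2\rho\log n\log\log\log n}\right\rfloor .
\]
Then $\mu(R_\psi)=1$ if $0<t<1$, and $\mu(R_\psi)=0$ if $t>1$.
\end{theorem}

The critical case is left open in \cite{ABB}. It is also shown there that the series suggested by Theorem~\ref{thm:ABB} does not characterise full measure, so that for general $\psi$ there was no candidate criterion.

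Later work, surveyed in \cite{HeLV}, has concentrated on counting returns, and falls into two groups. In the first, the radius depends on $x$ in such a way that the ball has a prescribed measure \cite{HLV,PRS}. This allows non-uniform measures, but removes the fluctuations responsible for Theorem~\ref{thm:ABB}. In the second, the radii are independent of $x$, and the asymptotic formulas are for absolutely continuous or Ahlfors regular measures \cite{HLV,LLSV}; see \cite{RS} for distributional results. The closest of these papers is that of Huang, Li and Velani \cite{HLV}. For self-conformal systems with an Ahlfors regular Gibbs measure, they prove that the number of returns up to time $N$ is asymptotic to $\sum_{n\le N}\mu(B(x,r_n))$ when this sum diverges. They raise the question of whether this statement, and the corresponding zero-one criterion, survive without Ahlfors regularity. Finally, the logarithm of the first return time to a cylinder is known to follow minus the logarithm of its measure \cite{ChaUg,Kon}. This gives information on $R_\psi$ for monotone $\psi$, but not when $\psi$ takes each of its values on an arbitrary set of times.

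In this paper we compute $\mu(R_\psi)$ for every $\psi$ and every Gibbs measure with a H\"older potential. We also answer the question of Huang, Li and Velani for self-conformal systems. The general statements are given in the next section. The following special case of Theorem~\ref{thm:threshold} shows what happens inside the window left by Theorem~\ref{thm:ABB}.

\begin{theorem}\label{thm:example}
Let $\mu$ be the Bernoulli measure of a non-uniform probability vector $(p_i)_{i=1}^K$ with positive entries. Put $h=-\sum_i p_i\log p_i$ and $\rho=\sum_ip_i(\log p_i)^2-h^2$. Let $c\ge0$, and suppose that for all large $n$
\[
\psi(n)=\left\lfloor\frac{\log n}{h}+\frac{1}{h^{3/2}}\sqrt{\rho\log n\,\big(2\log\log\log n+c\log\log\log\log n\big)}\right\rfloor .
\]
Then $\mu(R_\psi)=1$ if $c\le3$, and $\mu(R_\psi)=0$ if $c>3$.
\end{theorem}

\noindent\textbf{Notation.} We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. In almost sure statements the implied constant may depend on the point. For $k\ge2$, $\log^{(k)}x$ is the $k$-th iterate of the logarithm, taken to be $0$ where it is negative or undefined.

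\section{Background and statement of results}
\subsection{Background on Thermodynamic Formalism}

Fix $K\ge2$ and a $K\times K$ matrix $A$ with entries in $\{0,1\}$, some power of which has only positive entries. Let
\[
\Sigma_A=\{\iii\in\{1,\dots,K\}^\N: A_{i_l,i_{l+1}}=1\text{ for all }l\},
\]
and let $\sigma$ be the left shift. We write $\iii|_m=i_1\dots i_m$, and $[\iii|_m]$ for the cylinder of sequences in $\Sigma_A$ with this prefix, so that $[\iii|_0]=\Sigma_A$. The cylinders of length $m$ generate a $\sigma$-algebra $\cF_m$. Two sequences whose longest common prefix has length $m$ are at distance $K^{-m}$. For $u:\Sigma_A\to\R$ we put $S_nu=\sum_{k=0}^{n-1}u\circ\sigma^k$.

The following facts can be found in \cite{Bowen,PP}. A H\"older continuous $f:\Sigma_A\to\R$ with pressure $P(f)$ has a unique invariant probability measure $\mu$, its \emph{Gibbs measure}, such that
\begin{equation}\label{eq:Gibbs}
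\mu([\iii|_m])\asymp\exp\big(S_mf(\iii)-mP(f)\big)
\end{equation}
uniformly in $\iii$ and $m$. Throughout the paper $\mu$ is such a measure. There are $D\ge1$ and $\gamma\in(0,1)$ with
\begin{equation}\label{eq:decay}
\mu([\iii|_{m+k}])\le D\gamma^k\mu([\iii|_m])\qquad(m,k\ge0).
\end{equation}
The entropy of $\mu$ is $h=P(f)-\int f\,d\mu>0$. For H\"older continuous $u$ the limit
\[
\rho(u)=\lim_{n\to\infty}\frac1n\int\Big(S_nu-n\int u\,d\mu\Big)^2d\mu
\]
exists. It vanishes exactly when $u$ is cohomologous to a constant, and then $S_nu-n\int u\,d\mu$ is uniformly bounded. We call $\rho=\rho(f)$ the \emph{variance} of $\mu$.

\subsection{Statement of results}

Given $\psi:\N\to\N$, let
\[
R(\iii,N)=\#\{1\le n\le N:\sigma^n\iii\in[\iii|_{\psi(n)}]\}\qquad\text{and}\qquad\Psi(\iii,N)=\sum_{n=1}^N\mu([\iii|_{\psi(n)}]).
\]
Our first theorem says that these two quantities are close.

\begin{theorem}\label{thm:count}
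There is a constant $C$, depending only on $\mu$, with the following property. For every $\psi:\N\to\N$ and $\mu$-almost every $\iii$,
\[
|R(\iii,N)-\Psi(\iii,N)|\le C\sqrt{\Psi(\iii,N)\log^{(2)}\Psi(\iii,N)}+O(1)\qquad\text{for all }N\in\N.
\]
In particular, for $\mu$-almost every $\iii$,
\begin{equation}\label{eq:pointwise}
\iii\in R_\psi\iff\sum_{m=1}^\infty\#\psi^{-1}(m)\,\mu([\iii|_m])=\infty .
\end{equation}
\end{theorem}

The order of the error cannot be improved in general: take $\mu$ Bernoulli and $\psi\equiv1$, and apply the classical law of the iterated logarithm. The hypotheses of \cite[Theorem 2.2]{ABB} force the terms of the series in \eqref{eq:pointwise} to be unbounded for almost every $\iii$. So the full measure statement for $R_\psi$ in that theorem follows from \eqref{eq:pointwise}.

The criterion \eqref{eq:pointwise} still involves the point $\iii$. To remove it, suppose that $\rho>0$. For a sequence $\ba=(a_m)_{m\ge1}$ in $[0,\infty)$ and $k\in\N$, define
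\[
\cM_k=\big\{m\in\N: a_m\ge e^{hm-\sqrt{k\rho m}}\big\},\qquad \cN_k=\#\big\{\lfloor k\log m\rfloor: m\in\cM_k\big\},
\]
and
\begin{equation}\label{eq:Theta}
\Theta(\ba)=\Theta_{h,\rho}(\ba)=\sum_{k=1}^\infty\cN_k\,\frac{e^{-k/2}}{\sqrt k}\in[0,\infty].
\end{equation}
Thus $\cN_k\in\{0,1,\dots,\infty\}$ is the number of intervals $[e^{j/k},e^{(j+1)/k})$ that meet $\cM_k$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be the Gibbs measure of a H\"older continuous potential, and let $\psi:\N\to\N$ be any function.
\begin{enumerate}
\item If $\psi(n)\not\to\infty$, then $\mu(R_\psi)=1$.
\item If $\rho=0$, then $\mu(R_\psi)$ is $0$ or $1$ according as $\sum_ne^{-h\psi(n)}$ converges or diverges.
\item If $\psi(n)\to\infty$ and $\rho>0$, put $a_m=\#\psi^{-1}(m)$. Then
\[
\mu(R_\psi)=\begin{cases}0&\text{if }\Theta(\ba)<\infty,\\ 1&\text{if }\Theta(\ba)=\infty.\end{cases}
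\]
The same holds with $a_m=\#\{n:\psi(n)\le m\}$.
\end{enumerate}
\end{theorem}

The next proposition makes $\Theta$ easier to use. It also expresses the criterion through the Kolmogorov integral
\[
J(g)=\int_1^\infty g(t)e^{-g(t)^2/2}\,\frac{dt}{t},\qquad g\ge1 .
\]

\begin{proposition}\label{prop:Theta}
Let $h,\rho>0$.
\begin{enumerate}
\item[(a)] If $\Theta(\ba)=\infty$ and $a'_m\ge a_me^{-C\sqrt m/\log m}$ for some $C$ and all large $m$, then $\Theta(\ba')=\infty$.
\item[(b)] Let $g:(0,\infty)\to[1,\infty)$ be non-decreasing, let $c>0$, and let $a_m=e^{hm-\sqrt{\rho m}\,g(cm)}$. Then $\Theta(\ba)=\infty$ if and only if $J(g)=\infty$.
\item[(c)] For any non-zero $\ba$, put $u_m=\max\{1,(hm-\log a_m)/\sqrt{\rho m}\}$, with $u_m=\infty$ if $a_m=0$. Then $\Theta(\ba)\asymp J(\phi)$, where
\[
\phi(t)=\inf_{m\in\N}u_m\max\{t/m,\,m/t\}^{1/2}.
\]
\end{enumerate}
\end{proposition}

In \cite{ABB}, after Corollary 2.3, the problem is posed of finding $\mu(R_\psi)$ when $\#\psi^{-1}(m)\gg e^{hm-\sqrt{2\rho m\log^{(2)}m}}$. The measure is one, and a weaker assumption is enough.

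\begin{corollary}\label{cor:critical}
Suppose that $\rho>0$, and that for all large $m$
\[
\#\psi^{-1}(m)\gg\exp\Big(hm-\sqrt{\rho m\,(2\log^{(2)}m+3\log^{(3)}m)}\Big).
\]
Then $\mu(R_\psi)=1$.
\end{corollary}

\begin{proof}
We may assume that $\psi(n)\to\infty$. If $g(t)^2=\max\{1,2\log^{(2)}t+3\log^{(3)}t\}$, then the integrand of $J(g)$ is comparable to $(t\log t\log^{(2)}t)^{-1}$ for large $t$. So $J(g)=\infty$, and we apply Proposition~\ref{prop:Theta}(a),(b) and Theorem~\ref{thm:main}.
\end{proof}

The position of the threshold depends on how the values of $\psi$ are spaced. Let $a_m$ be the integer part of the right-hand side above, with $3$ replaced by $c\ge0$. Then $\Theta(\ba)=\infty$ exactly when $c\le3$. If we keep only the terms for which $m$ is a power of three, then $\cN_k\asymp k^{-c/2}e^{k/2}$ for large $k$, and the condition becomes $c\le1$.

For monotone rates we obtain the following exact form of Theorem~\ref{thm:ABB}. Theorem~\ref{thm:example} is the case $g(t)^2=\max\{1,2\log^{(2)}t+c\log^{(3)}t\}$.

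\begin{theorem}\label{thm:threshold}
Suppose that $\rho>0$. Let $g:(0,\infty)\to[1,\infty)$ be non-decreasing, and suppose that for all large $n$
\[
\psi(n)=\psi_g(n):=\left\lfloor\frac{\log n}{h}+\frac{\sqrt{\rho\log n}}{h^{3/2}}\,g(\log n)\right\rfloor .
\]
Then $\mu(R_\psi)=0$ if $J(g)<\infty$, and $\mu(R_\psi)=1$ if $J(g)=\infty$.
\end{theorem}

\begin{proof}
Let $g_0(t)=1$ for $t\le e$ and $g_0(t)=\sqrt{\log t}$ for $t>e$, so that $J(g_0)<\infty$. Suppose first that $g\le g_0$. Put $a_m=\#\{n:\psi(n)\le m\}$ and $G(y)=y+\sqrt{\rho y/h}\,g(y)$. For large $m$,
\[
G(\log a_m)<h(m+1)\le G(\log(a_m+1)).
\]
Hence both $y=\log a_m$ and $y=\log(a_m+1)$ satisfy $y=hm+O(\sqrt{m\log m})$, and so $\sqrt{y/h}=\sqrt m+O(\sqrt{\log m})$. Substituting this back gives
\[
\sqrt{\rho m}\,g(hm/2)-O(\log m)\le hm-\log a_m\le\sqrt{\rho m}\,g(2hm)+O(\log m).
\]
By Proposition~\ref{prop:Theta}(a),(b), $\Theta(\ba)=\infty$ if and only if $J(g)=\infty$, and Theorem~\ref{thm:main} applies.

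For general $g$, put $\tilde g=\min\{g,g_0\}$. Then $R_{\psi_{\tilde g}}=R_{\psi_g}\cup R_{\psi_{g_0}}$, and the last set is null by the case just treated. Since $ue^{-u^2/2}$ decreases on $[1,\infty)$, we also have $J(g)\le J(\tilde g)\le J(g)+J(g_0)$. So the result for $\tilde g$ gives the result for $g$.
\end{proof}

For Bernoulli measures, \cite[Theorem 2.6]{ABB} rules out a particular family of volume sums as criteria. In fact no volume sum can replace $\Theta$.

\begin{corollary}\label{cor:novolume}
Suppose that $\rho>0$. There is no $F:\N\to[0,\infty)$ such that, for all non-decreasing unbounded $\psi$, we have $\mu(R_\psi)=1$ if and only if $\sum_nF(\psi(n))=\infty$.
\end{corollary}

\begin{proof}
Suppose that $F$ exists. For every sequence $\ba$ of non-negative integers with infinitely many non-zero terms, Theorem~\ref{thm:main} shows that $\Theta(\ba)=\infty$ if and only if $\sum_ma_mF(m)=\infty$. The choice $a_m\equiv1$ has $\cN_k\ll k$, so $\sum_mF(m)<\infty$. If $F$ had infinitely many zeros, we could take $a_m=\lceil e^{hm}\rceil$ at these zeros and $a_m=0$ elsewhere. This gives $\cN_1=\infty$, a contradiction. So for large $m$ we may put $a_m=\lceil1/F(m)\rceil$ and $a_m'=\lceil a_m/m^2\rceil$. Then $a_mF(m)\ge1$ and $a'_mF(m)\le m^{-2}+2F(m)$. Hence $\Theta(\ba)=\infty$ and $\Theta(\ba')<\infty$, contrary to Proposition~\ref{prop:Theta}(a).
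\end{proof}

Section~\ref{sec:tools} lists the probabilistic results that we quote. Theorems~\ref{thm:count} and~\ref{thm:main} are proved in Sections~\ref{sec:count} and~\ref{sec:main}, and Proposition~\ref{prop:Theta} in Section~\ref{sec:Theta}. Section~\ref{sec:conformal} treats self-conformal sets.

\section{Probabilistic tools}\label{sec:tools}

The first tool is the mixing estimate in the proof of \cite[Proposition 1.14]{Bowen}. It is given there for cylinders, and extends to the form below by linearity and approximation. We increase $D$ and $\gamma$ so that the same constants serve here and in \eqref{eq:decay}.

\begin{theorem}[Exponential mixing]\label{thm:mixing}
For $n\ge k\ge0$, $G\in\cF_k$ and integrable $H\ge0$,
\[
\Big|\int_GH\circ\sigma^n\,d\mu-\mu(G)\int H\,d\mu\Big|\le D\gamma^{n-k}\mu(G)\int H\,d\mu .
\]
\end{theorem}

The second is due to Denker and Philipp \cite{DenPhi}.

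\begin{theorem}[Almost sure invariance principle]\label{thm:ASIP}
Let $u$ be H\"older continuous with $\rho(u)>0$. There are $\eta>0$ and, on an extension of $(\Sigma_A,\mu)$, a standard Brownian motion $W$, such that almost surely
\[
S_nu-n\int u\,d\mu=\sqrt{\rho(u)}\,W(n)+O(n^{1/2-\eta}).
\]
\end{theorem}

The third is the divergence Borel--Cantelli Lemma in the form given by Kochen and Stone \cite{KS}.

\begin{lemma}\label{lem:KS}
If $\sum_n\PP(A_n)=\infty$, then
\[
\PP(\limsup_nA_n)\ge\limsup_{N\to\infty}\frac{\big(\sum_{n\le N}\PP(A_n)\big)^2}{\sum_{n,n'\le N}\PP(A_n\cap A_{n'})}.
\]
\end{lemma}

Finally, let $Q(u)=\PP(W(1)>u)$. We use the standard estimates
\begin{equation}\label{eq:Q}
Q(u)\asymp u^{-1}e^{-u^2/2}\quad(u\ge1),\qquad Q(z)\le Q(u)e^{-(z^2-u^2)/2}\quad(z\ge u\ge0).
\end{equation}
We also use the reflection principle $\PP(\max_{s\le t}W(s)>u\sqrt t)=2Q(u)$ for $u\ge0$, and the law of the iterated logarithm for $W$.

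\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

We prove a more general statement, which will also cover Euclidean balls. For a Borel set $\Delta\subset\Sigma_A\times\Sigma_A$, let $\Delta(\iii)=\{\jjj:(\iii,\jjj)\in\Delta\}$ and
\[
\Delta^{-,k}(\iii)=\{\jjj:[\iii|_k]\times[\jjj|_k]\subset\Delta\},\qquad\Delta^{+,k}(\iii)=\{\jjj:([\iii|_k]\times[\jjj|_k])\cap\Delta\ne\emptyset\}.
\]
The last two sets belong to $\cF_k$, depend only on $\iii|_k$, and satisfy
\begin{equation}\label{eq:nested}
\Delta^{-,k}(\iii)\subset\Delta^{-,k+1}(\iii)\subset\Delta(\iii)\subset\Delta^{+,k+1}(\iii)\subset\Delta^{+,k}(\iii).
\end{equation}

\begin{theorem}\label{thm:general}
Let $\Delta_n\subset\Sigma_A\times\Sigma_A$ be Borel sets. Suppose that there are $\Gamma\ge1$ and $\gamma_1\in(0,1)$ such that
\begin{equation}\label{eq:thin}
\mu\big(\Delta_n^{+,k}(\iii)\setminus\Delta_n^{-,k}(\iii)\big)\le\Gamma\gamma_1^k\qquad\text{for all }n,k\in\N\text{ and }\iii\in\Sigma_A.
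\end{equation}
Put $\Psi=\sum_{n\le N}\mu(\Delta_n(\iii))$. There is $C=C(\mu,\Gamma,\gamma_1)$ such that for $\mu$-almost every $\iii$ and all $N$,
\[
\big|\#\{n\le N:\sigma^n\iii\in\Delta_n(\iii)\}-\Psi\big|\le C\sqrt{\Psi\log^{(2)}\Psi}+O(1).
\]
\end{theorem}

Theorem~\ref{thm:count} is the case $\Delta_n=\{(\iii,\jjj):\iii|_{\psi(n)}=\jjj|_{\psi(n)}\}$. Here the set in \eqref{eq:thin} is empty if $k\ge\psi(n)$, and is contained in $[\iii|_k]$ otherwise. So \eqref{eq:thin} follows from \eqref{eq:decay}.

We now prove Theorem~\ref{thm:general}. Increasing one of the two constants, we may assume that $\gamma_1=\gamma$. As in much of the work cited in the introduction, we make the target constant on small cylinders. The main point is then to bound exponential moments in terms of the sum $\Psi$ at the given point. The mean of $\Psi$ is of no use, since it can be far larger than its typical value. The proof has three parts.\\

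\noindent\textbf{Part 1. Fixed targets.}

Call a Borel set $E$ \emph{regular} if for every $k\ge1$ there are $E',E''\in\cF_k$ with $E'\subset E\subset E''$ and $\mu(E''\setminus E')\le\Gamma\gamma^k$. For $k=0$ such sets always exist. Given $j\ge1$, apply Theorem~\ref{thm:mixing} to $E'$ and $E''$ with $k=\lfloor j/2\rfloor$. With $\beta=\sqrt\gamma$ and $\Gamma'=(D+\Gamma)/\beta$, this gives
\begin{equation}\label{eq:regmix}
\Big|\int_EH\circ\sigma^j\,d\mu-\mu(E)\int H\,d\mu\Big|\le\Gamma'\beta^j\int H\,d\mu
\end{equation}
for regular $E$ and integrable $H\ge0$.

\begin{lemma}\label{lem:fixed}
There are $\lambda_0\in(0,1]$ and $C_1>0$ such that for all regular sets $E_0,\dots,E_N$ and all $|\lambda|\le\lambda_0$,
\[
\int\exp\Big(\lambda\sum_{n=0}^N\big(\one_{E_n}\circ\sigma^n-\mu(E_n)\big)\Big)d\mu\le\exp\Big(C_1\lambda^2\sum_{n=0}^N\mu(E_n)\Big).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\Gamma'\sum_{j\ge1}\beta^{j/2}$. Choose $\lambda_0\le1$ with $e^{\lambda_0}\le\beta^{-1/2}$ and $4\kappa\lambda_0\le1$. Put $\theta=e^\lambda-1$, so that $|\theta|\le2|\lambda|$ and $\theta\le\lambda+\lambda^2$. Write $X_n=\one_{E_n}\circ\sigma^n$, $p_n=\mu(E_n)$ and
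\[
P_n=\exp\Big(\lambda\sum_{k=n}^NX_k\Big),\qquad Z_n=\int P_n\,d\mu,\qquad q_n=\frac1{Z_{n+1}}\int X_nP_{n+1}\,d\mu,
\]
with $P_{N+1}=1$. Note that $q_n\in[0,1]$. Since $P_n=P_{n+1}+\theta X_nP_{n+1}$, we have
\[
Z_n=(1+\theta q_n)Z_{n+1}\qquad\text{and}\qquad P_{n+1}=1+\theta\sum_{k=n+1}^NX_kP_{k+1}.
\]
Each $X_kP_{k+1}$ has the form $H\circ\sigma^k$ with $H\ge0$ and $\int H\,d\mu=q_kZ_{k+1}$. So the second identity, the invariance of $\mu$ and \eqref{eq:regmix} give
\[
|q_n-p_n|Z_{n+1}=\Big|\int(X_n-p_n)P_{n+1}\,d\mu\Big|\le|\theta|\Gamma'\sum_{k=n+1}^N\beta^{k-n}q_kZ_{k+1}.
\]
Also $Z_{k+1}\le e^{|\lambda|(k-n)}Z_{n+1}\le\beta^{-(k-n)/2}Z_{n+1}$. Dividing by $Z_{n+1}$ and summing over $n$, we obtain $\sum|q_n-p_n|\le\kappa|\theta|\sum q_n$. As $\kappa|\theta|\le1/2$, it follows that $\sum q_n\le2\sum p_n$, and hence that $\sum|q_n-p_n|\le2\kappa|\theta|\sum p_n$. Therefore
\[
\log Z_0\le\theta\sum q_n\le(\theta+2\kappa\theta^2)\sum p_n\le\big(\lambda+(1+8\kappa)\lambda^2\big)\sum p_n .\qedhere
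\]
\end{proof}

\noindent\textbf{Part 2. Targets that depend on the point.}

Let $\ell(n)=\lceil\sqrt n\,\rceil$. Call a family $(E_n(\iii))_{n\ge1}$ \emph{adapted} if each $E_n(\iii)$ is regular, belongs to $\cF_{\ell(n)}$, and depends only on $\iii|_{\ell(n)}$. For such a family we write
\[
X_n(\iii)=\one_{E_n(\iii)}(\sigma^n\iii)\qquad\text{and}\qquad p_n(\iii)=\mu(E_n(\iii)).
\]
Then $p_n$ is $\cF_{\ell(n)}$-measurable and $X_n$ is $\cF_{n+\ell(n)}$-measurable.

\begin{lemma}\label{lem:adapted}
There is $C_2$ such that for every adapted family, every $N$ and all $|\lambda|\le\lambda_0/2$,
\[
\int\exp\Big(\sum_{n=1}^N\big(\lambda(X_n-p_n)-2C_1\lambda^2p_n\big)\Big)d\mu\le C_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $E_n(\iii)=\emptyset$ for $n>N$. The integrand is $\prod_{j\ge0}Y_j^{1/2}$, where
\[
Y_j=\exp\Big(\sum_{2^j\le n<2^{j+1}}\big(2\lambda(X_n-p_n)-4C_1\lambda^2p_n\big)\Big).
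\]
Let $j\ge3$ and $k_j=3\cdot2^{j-2}$. If $n<2^{j-1}$ then $n+\ell(n)\le k_j$, so $Y_0,\dots,Y_{j-2}$ are $\cF_{k_j}$-measurable. If $n<2^{j+1}$ then $\ell(n)\le k_j$, so the targets appearing in $Y_j$ are constant on each cylinder of length $k_j$. On such a cylinder $Y_j=H\circ\sigma^{2^j}$, where $H\ge0$ depends on the cylinder and $\int H\,d\mu\le1$ by Lemma~\ref{lem:fixed}. Theorem~\ref{thm:mixing} now gives
\[
\mathbb{E}(Y_j\mid\cF_{k_j})\le1+D\gamma^{2^{j-2}}.
\]
For $j\le2$ we have $Y_j\le e^{2^j}$. Conditioning successively, starting from the largest index, we see that $\prod_{j\text{ even}}Y_j$ and $\prod_{j\text{ odd}}Y_j$ both have integral at most $C_2=e^7\prod_{j\ge3}(1+D\gamma^{2^{j-2}})$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\noindent\textbf{Part 3. The counting estimate.}

We use the classical dyadic decomposition, with time measured by the point-dependent sums $\Psi_n=p_1+\dots+p_n$. Fix an adapted family. For integers $0\le a<b$ put
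\[
I_{a,b}(\iii)=\{n:a<\Psi_n(\iii)\le b\},\qquad V_{a,b}=\sum_{n\in I_{a,b}}(X_n-p_n),\qquad L=b-a.
\]
The set $I_{a,b}$ may be infinite, but $\sum_{n\in I_{a,b}}p_n\le L+1\le2L$. So $V_{a,b}$ is well defined in $(-\infty,\infty]$. Whether $n\in I_{a,b}(\iii)$ depends only on $\iii|_{\ell(n)}$. Hence the family remains adapted when we replace $E_n(\iii)$ by $\emptyset$ for $n\notin I_{a,b}(\iii)$. Lemma~\ref{lem:adapted} and Fatou's Lemma give
\[
\int e^{\lambda V_{a,b}}\,d\mu\le C_2e^{4C_1\lambda^2L}\qquad(0<|\lambda|\le\lambda_0/2).
\]
In particular $V_{a,b}$ is finite almost everywhere. For $s>0$, take $\lambda=\pm\frac{\lambda_0}2\min\{1,\sqrt{s/L}\}$. Then $\lambda^2L\le s$ and $|\lambda|(\sqrt{Ls}+s)\ge\lambda_0s/2$. With $C_3=(8C_1+4)/\lambda_0$, Markov's inequality yields
\begin{equation}\label{eq:tail}
\mu\big(|V_{a,b}|>C_3(\sqrt{Ls}+s)\big)\le2C_2e^{-2s}.
\end{equation}

For $k\ge2$ and $0\le i\le k$, apply \eqref{eq:tail} with $s=i+\log k$ to each of the $2^i$ dyadic intervals $(a,b]\subset(0,2^k]$ of length $2^{k-i}$. For given $k$, the exceptional sets have total measure $\ll\sum_i2^ie^{-2i}k^{-2}\ll k^{-2}$. So almost every $\iii$ avoids all of them once $k$ is large. If $b\le2^k$, then $(0,b]$ is a disjoint union of such intervals, with at most one of each length. Hence, for large $k$,
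\[
\max_{b\le2^k}|V_{0,b}|\le C_3\sum_{i=0}^k\Big(\sqrt{2^{k-i}(i+\log k)}+i+\log k\Big)\le C_4\sqrt{2^k\log k},
\]
where $C_4$ does not depend on $\iii$. Thus almost surely $|V_{0,b}|\le C\sqrt{b\log^{(2)}b}+O(1)$ for all $b$.

If $p_n=0$ then $E_n(\iii)$ is empty and $X_n=0$. Now suppose that $\Psi_N>0$, and put $b=\lceil\Psi_N\rceil$ and $V_{0,0}=0$. Every $n\le N$ with $X_n=1$ lies in $I_{0,b}$. On the other hand $I_{0,b-1}\subset[1,N]$, and the sum of $p_n$ over this set is at least $b-2$. Therefore
\[
V_{0,b-1}+b-2\le\sum_{n\le N}X_n\le V_{0,b}+b,
\]
and almost surely
\begin{equation}\label{eq:adaptedcount}
\Big|\sum_{n\le N}X_n-\Psi_N\Big|\le C\sqrt{\Psi_N\log^{(2)}\Psi_N}+O(1)\qquad\text{for all }N.
\end{equation}

Finally, let $E_n^\pm(\iii)=\Delta_n^{\pm,\ell(n)}(\iii)$. These sets are regular: for $k<\ell(n)$ use \eqref{eq:nested} and \eqref{eq:thin}, and for $k\ge\ell(n)$ they belong to $\cF_k$. So both families are adapted. Moreover $E_n^-(\iii)\subset\Delta_n(\iii)\subset E_n^+(\iii)$, and
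\[
\sum_n\mu\big(E_n^+(\iii)\setminus E_n^-(\iii)\big)\le\Gamma\sum_n\gamma^{\sqrt n}<\infty .
\]
Applying \eqref{eq:adaptedcount} to the two families proves Theorem~\ref{thm:general}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The core of the proof is a test for Brownian motion. Fix $h,\rho>0$ and a sequence $\ba$ in $[0,\infty)$. Put $c_m=(hm-\log a_m)/\sqrt\rho$, with $c_m=\infty$ if $a_m=0$. Then $\cM_k=\{m:c_m\le\sqrt{km}\}$.

\begin{proposition}\label{prop:BM}
Let $W$ be a standard Brownian motion. Almost surely,
\[
\limsup_{m\to\infty}\frac{W(m)-c_m}{\sqrt m/\log m}=\begin{cases}-\infty&\text{if }\Theta(\ba)<\infty,\\+\infty&\text{if }\Theta(\ba)=\infty.\end{cases}
\]
\end{proposition}

For monotone $c_m/\sqrt m$ this is a form of the test of Kolmogorov, Petrovskii, Erd\H{o}s and Feller \cite{Erd,Fel}. Qualls \cite{Qua} treated monotone boundaries along arbitrary sequences of times; see also \cite{Web}. Covering numbers enter integral tests for Brownian motion in \cite{KLM}, and there are Wiener-type criteria, in terms of capacities, for general domains (see \cite{Abd}). We need an explicit test for an arbitrary boundary, and we prove it by the usual first and second moment method.

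Let $\cP$ be the set of pairs $(k,j)$ such that $j=\lfloor k\log m\rfloor$ for some $m\in\cM_k$, and let $w_k=k^{-1/2}e^{-k/2}$. Then $\Theta(\ba)=\sum_{(k,j)\in\cP}w_k$.\\

\noindent\textbf{Part 1. The convergence case of Proposition \ref{prop:BM}.}

Suppose that $\Theta(\ba)<\infty$. For $k\ge4$ we have $(k-2)e^{-1/k}\ge k-3$. So by the reflection principle and \eqref{eq:Q},
\[
\PP\Big(\max_{t\le e^{(j+1)/k}}W(t)>\sqrt{(k-2)e^{j/k}}\Big)\le2Q(\sqrt{k-3})\ll w_k .
\]
By the Borel--Cantelli Lemma, almost surely this event occurs for only finitely many $(k,j)\in\cP$ with $k\ge4$.

If $c_m<\infty$, let $k=k(m)$ be the least integer with $m\in\cM_k$. Each $\cM_k$ is finite, so $k(m)\to\infty$. Taking $j=\lfloor k\log m\rfloor$, we find that almost surely, for all large $m$ with $c_m<\infty$,
\[
W(m)\le\sqrt{(k-2)m}\qquad\text{and}\qquad c_m>\sqrt{(k-1)m}.
\]
If $k\le\log m$, this gives $c_m-W(m)\ge\frac12\sqrt{m/\log m}$. If $k>\log m$, the same bound follows for large $m$ from the second inequality and the law of the iterated logarithm. So the upper limit is $-\infty$.\\

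\noindent\textbf{Part 2. The divergence case of Proposition \ref{prop:BM}.}

Suppose that $\Theta(\ba)=\infty$. For each $p=(k,j)\in\cP$ choose $m_p\in\cM_k$ with $\lfloor k\log m_p\rfloor=j$, and put
\[
U_p=W(m_p)/\sqrt{m_p},\qquad A_p=\{U_p>\sqrt{k+1}\}.
\]
Then $\PP(A_p)\asymp w_k$, and so $\sum_p\PP(A_p)=\infty$. Consider $p=(k,j)$ and $p'=(k',j')$ with $k\le k'$. Write $u=\sqrt{k+1}$, $v=\sqrt{k'+1}$ and $t=|\log(m_p/m_{p'})|$. The variables $U_p,U_{p'}$ are jointly normal, with unit variance and correlation $r=e^{-t/2}$.

Suppose first that $t\ge2\log(k'+1)$. Then $r\le1/(k'+1)\le1/2$. Since $x^2+y^2-2rxy\ge(1-r)(x^2+y^2)$, the joint density is at most
\[
\frac1{2\pi\sqrt{1-r^2}}\exp\Big(-\frac{x^2+y^2}{2(1+r)}\Big).
\]
Also $u^2/(1+r)\ge k$ and $v^2/(1+r)\ge k'$. Hence
\begin{equation}\label{eq:far}
\PP(A_p\cap A_{p'})\le2Q(\sqrt k)Q(\sqrt{k'})\ll\PP(A_p)\PP(A_{p'}).
\end{equation}

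Now suppose that $t<2\log(k'+1)$, in which case we say that $p'$ is \emph{near} $p$. We have
\[
\PP(A_p\cap A_{p'})\le\PP(U_p+U_{p'}>u+v)=Q(z),\qquad z^2=\frac{(u+v)^2}{4}\Big(1+\frac{1-r}{1+r}\Big).
\]
Using $(u+v)^2\ge3u^2+v^2$ and $1-r\ge\frac13\min\{t,1\}$, we obtain
\[
z^2\ge u^2+\frac{k'-k}4+\frac{k'\min\{t,1\}}{24}.
\]
Therefore, by \eqref{eq:Q},
\[
\PP(A_p\cap A_{p'})\le\PP(A_p)\exp\Big(-\frac{k'-k}8-\frac{k'\min\{t,1\}}{48}\Big).
\]
For fixed $p$, $k'$ and $i\ge0$, at most four pairs $p'=(k',j')$ satisfy $i\le k't<i+1$. So the sum of $e^{-k'\min\{t,1\}/48}$ over the pairs $(k',j')$ near $p$ is
\[
\ll\sum_{i\ge0}e^{-i/48}+k'\log(k'+1)e^{-k'/48}\ll1 .
\]
Summing over $k'\ge k$ gives
\begin{equation}\label{eq:near}
\sum_{p'\text{ near }p}\PP(A_p\cap A_{p'})\ll\PP(A_p).
\end{equation}

By \eqref{eq:far} and \eqref{eq:near}, if $p$ and $p'$ range over any finite subset of $\cP$, then
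\[
\sum_{p,p'}\PP(A_p\cap A_{p'})\ll\Big(\sum_p\PP(A_p)\Big)^2+\sum_p\PP(A_p).
\]
By Lemma~\ref{lem:KS}, infinitely many $A_p$ occur with positive probability. The pairs $p$ with a given value of $m_p$ have distinct values of $k$, so only finitely many of their events can occur. Thus, with positive probability, there are infinitely many $m$ for which some $k$ satisfies $c_m\le\sqrt{km}$ and $W(m)>\sqrt{(k+1)m}$. The law of the iterated logarithm forces $k\le\log m$ once $m$ is large, and then
\[
W(m)-c_m\ge\frac{\sqrt m}{3\sqrt k}\ge\frac13\sqrt{m/\log m}.
\]
So the upper limit is $+\infty$ with positive probability. This is a tail event for the increments $W(m+1)-W(m)$, and hence has probability one. Proposition~\ref{prop:BM} is proved.\\

\noindent\textbf{Part 3. Return to the shift.}

\begin{lemma}\label{lem:transfer}
Let $L_m$ be positive random variables such that, for some $\eta>0$, almost surely
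\[
\log L_m=-hm+\sqrt\rho\,W(m)+O(m^{1/2-\eta}).
\]
Then $\sum_ma_mL_m$ converges almost surely if $\Theta(\ba)<\infty$, and diverges almost surely if $\Theta(\ba)=\infty$.
\end{lemma}

\begin{proof}
We have $\log(a_mL_m)=\sqrt\rho\,(W(m)-c_m)+o(\sqrt m/\log m)$. By Proposition~\ref{prop:BM}, in the first case $a_mL_m\le e^{-\sqrt m/\log m}$ for all large $m$. In the second case the terms are unbounded.
\end{proof}

We now apply \eqref{eq:pointwise}. If $\psi(n)\not\to\infty$, then some $\#\psi^{-1}(m)$ is infinite and the series diverges for every $\iii$. If $\rho=0$, then $\mu([\iii|_m])\asymp e^{-hm}$ by \eqref{eq:Gibbs}. This proves the first two statements of Theorem~\ref{thm:main}.

If $\rho>0$, then \eqref{eq:Gibbs} and Theorem~\ref{thm:ASIP} show that $L_m=\mu([\iii|_m])$ satisfies the hypothesis of Lemma~\ref{lem:transfer}. This proves the third statement for $a_m=\#\psi^{-1}(m)$. For the other choice of $a_m$, it is enough to note that by \eqref{eq:decay}
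\[
\sum_m\#\{n:\psi(n)\le m\}\,L_m=\sum_l\#\psi^{-1}(l)\sum_{m\ge l}L_m\asymp\sum_l\#\psi^{-1}(l)\,L_l .
\]
The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Proof of Proposition \ref{prop:Theta}}\label{sec:Theta}

We keep the notation of Section~\ref{sec:main}. We shall use that $\sum_{k\ge V}k^{1/2}e^{-k/2}\asymp V^{1/2}e^{-V/2}$ for $V\ge1$.

(a) The hypothesis says that $c'_m\le c_m+O(\sqrt m/\log m)$ for large $m$. So the upper limit in Proposition~\ref{prop:BM} is $+\infty$ for $\ba'$ as well as for $\ba$, and therefore $\Theta(\ba')=\infty$.

(b) Here $\cM_k=\{m:g(cm)^2\le k\}$ is an initial segment of $\N$. If some $\cM_k$ is infinite, then $g$ is bounded and both quantities are infinite. Otherwise put $T_k=\max\{1,\#\cM_k\}$. For $m\ge k$, consecutive values of $k\log m$ differ by at most one. Hence
\[
\cN_k=k\log T_k+O(k\log(k+1))=k\int_1^\infty\one_{\{g(t)^2\le k\}}\frac{dt}t+O(k\log(k+1)),
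\]
where the implied constant may depend on $c$. Multiply by $w_k$ and sum over $k$. The error terms have a finite sum, and the main terms have a sum comparable to $J(g)$.

(c) Put $V(s)=\phi(e^s)^2=\inf_mu_m^2e^{|s-\log m|}\ge1$. Then $J(\phi)=\int_0^\infty V^{1/2}e^{-V/2}\,ds$ and $\cM_k=\{m:u_m^2\le k\}$. If $(k,j)\in\cP$, then $V\le ke^{1/k}\le k+2$ on $[j/k,(j+1)/k)$. Therefore
\[
\Theta(\ba)\le\sum_kk^{1/2}e^{-k/2}\int_0^\infty\one_{\{V(s)\le k+2\}}\,ds\ll J(\phi).
\]
Conversely, given $s$, the infimum defining $V(s)$ is attained at some $m$. Put $k=\lceil u_m^2\rceil$, $j=\lfloor k\log m\rfloor$ and $y=|ks-j|$. Then $(k,j)\in\cP$ and $u_m^2\ge\max\{k-1,k/2\}$. Hence
\[
V(s)\ge u_m^2(1+|s-\log m|)\ge k-2+y/2 .
\]
Since $V^{1/2}e^{-V/2}$ is decreasing for $V\ge1$, it follows that $V(s)^{1/2}e^{-V(s)/2}\ll(k+y)^{1/2}e^{-k/2-y/4}$. Thus
\[
J(\phi)\ll\sum_{(k,j)\in\cP}\int_{\R}(k+|ks-j|)^{1/2}e^{-k/2-|ks-j|/4}\,ds\ll\sum_{(k,j)\in\cP}w_k=\Theta(\ba).
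\]
This completes the proof.\qed

\section{Applications to dynamics on self-conformal sets}\label{sec:conformal}

The results of \cite{ABB} were transferred there to homogeneous self-similar sets with strong separation. Our results hold in the more general setting of \cite{HLV}. Let $\{\varphi_i\}_{i=1}^K$ be a $C^{1+\alpha}$ conformal iterated function system on $\R^d$, with $\|\varphi_i'\|<1$, that satisfies the open set condition. Let $X$ be its attractor and $\pi:\{1,\dots,K\}^\N\to X$ the coding map. Let $\mu$ be the Gibbs measure of a H\"older potential $f$ on the full shift, and put $\nu=\mu\circ\pi^{-1}$. Almost every point of $X$ has a unique coding, so $T(\pi\iii)=\pi(\sigma\iii)$ defines $T$ almost everywhere. Balls are closed and Euclidean.

Let $\xi(\iii)=-\log\|\varphi_{i_1}'(\pi\sigma\iii)\|$. Let $k_m=k_m(\iii)$ be the least $k$ with $\diam\pi[\iii|_k]\le e^{-m}$, and let $\Lambda_m$ be the set of all words $\iii|_{k_m}$. The corresponding cylinders partition the shift space. We quote three facts.
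\begin{enumerate}
\item[(F1)] The function $\xi$ is positive and H\"older continuous, and $\diam\pi[\iii|_k]\asymp e^{-S_k\xi(\iii)}$.
\item[(F2)] A ball of radius $e^{-m}$ meets only a bounded number of the sets $\pi[w]$ with $w\in\Lambda_m$.
\item[(F3)] There are $r_0,s>0$ such that $\nu(\{y:\big|\|y-x\|-r\big|\le\varepsilon\})\ll\varepsilon^s$ uniformly for $x\in X$, $0<r\le r_0$ and $\varepsilon>0$.
\end{enumerate}
The first two are standard consequences of bounded distortion and the open set condition, see \cite{MU}. The third is the estimate for annuli that Huang, Li and Velani establish in proving \cite[Theorem 1.3]{HLV}. Define
\[
\chi=\int\xi\,d\mu,\qquad\delta=\frac h\chi,\qquad\tau=\frac{\rho(f+\delta\xi)}{\chi}.
\]

\begin{theorem}\label{thm:conformal}
Let $r_n>0$ with $r_n\to0$, and let $\tilde R$ be the set of $x\in X$ such that $\|T^nx-x\|\le r_n$ for infinitely many $n$.
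\begin{enumerate}
\item There is a constant $C$ such that for $\nu$-almost every $x$ and all $N$, with $\Psi=\sum_{n\le N}\nu(B(x,r_n))$,
\[
\big|\#\{n\le N:\|T^nx-x\|\le r_n\}-\Psi\big|\le C\sqrt{\Psi\log^{(2)}\Psi}+O(1).
\]
\item If $\tau=0$, then $\nu(\tilde R)$ is $0$ or $1$ according as $\sum_nr_n^\delta$ converges or diverges.
\item If $\tau>0$, put $a_m=\#\{n:e^{-m-1}<r_n\le e^{-m}\}$. Then $\nu(\tilde R)$ is $0$ or $1$ according as $\Theta_{\delta,\tau}(\ba)$ is finite or infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $r_n\le\min\{r_0,e^{-1}\}$ for all $n$. Let $\Delta_n=\{(\iii,\jjj):\|\pi\iii-\pi\jjj\|\le r_n\}$. If $\jjj\in\Delta_n^{+,k}(\iii)\setminus\Delta_n^{-,k}(\iii)$, then (F1) gives $\big|\|\pi\iii-\pi\jjj\|-r_n\big|\ll e^{-k\min\xi}$. So (F3) implies \eqref{eq:thin}, and the first statement follows from Theorem~\ref{thm:general}.

It remains to decide when $\sum_n\nu(B(x,r_n))$ diverges. Put $L_m=\nu(B(\pi\iii,e^{-m}))$. The sum lies between $\sum_ma_mL_{m+1}$ and $\sum_ma_mL_m$. The function $u=f-P(f)+\delta\xi$ has mean zero. By (F1) we have $S_{k_m}\xi=m+O(1)$, and so \eqref{eq:Gibbs} gives
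\begin{equation}\label{eq:stopped}
\log\mu([\iii|_{k_m}])=-\delta m+S_{k_m}u(\iii)+O(1)
\end{equation}
uniformly in $\iii$. Clearly $L_m\ge\mu([\iii|_{k_m}])$. If $\tau=0$, then $S_ku$ is bounded, and \eqref{eq:stopped} and (F2) give $L_m\asymp e^{-\delta m}$. This proves the second statement.

Now let $\tau>0$. We approximate $\log L_m$ by a Brownian motion, an idea used by Przytycki, Urba\'nski and Zdunik \cite{PUZ} to compare Gibbs measures with Hausdorff measures. By (F2),
\[
\int\frac{L_m}{\mu([\iii|_{k_m}])}\,d\mu(\iii)\le\sum_{w\in\Lambda_m}\nu\big(\{y:\operatorname{dist}(y,\pi[w])\le e^{-m}\}\big)\ll1 .
\]
Markov's inequality and the Borel--Cantelli Lemma then show that almost surely
\begin{equation}\label{eq:ballcyl}
\log L_m=\log\mu([\iii|_{k_m}])+O(\log m).
\end{equation}
Almost surely $S_k\xi=\chi k+O(k^{2/3})$. This follows from Theorem~\ref{thm:ASIP} if $\rho(\xi)>0$, and is immediate otherwise. Hence $k_m=m/\chi+O(m^{2/3})$. Let $W$ be the Brownian motion that Theorem~\ref{thm:ASIP} provides for $u$. By the reflection principle and the Borel--Cantelli Lemma, almost surely
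\[
\sup_{t\ge0,\ |t-m/\chi|\le m^{7/10}}|W(t)-W(m/\chi)|=O(m^{2/5}).
\]
Put $\widetilde W(t)=\sqrt\chi\,W(t/\chi)$, which is again a standard Brownian motion. Combining the last estimate with \eqref{eq:stopped} and \eqref{eq:ballcyl}, we find $\eta>0$ such that almost surely
\[
\log L_m=-\delta m+\sqrt\tau\,\widetilde W(m)+O(m^{1/2-\eta}).
\]
As $\widetilde W(m+1)-\widetilde W(m)=O(\log m)$ almost surely, the same formula holds for $\log L_{m+1}$. Lemma~\ref{lem:transfer}, with $(\delta,\tau)$ in place of $(h,\rho)$, therefore applies to both $\sum_ma_mL_m$ and $\sum_ma_mL_{m+1}$. This proves the third statement.
\end{proof}

In particular, for every Gibbs measure on such a set, $\nu(\tilde R)$ is zero or one. When it is one, the number of returns is almost surely asymptotic to $\sum_{n\le N}\nu(B(x,r_n))$. So for self-conformal systems, Ahlfors regularity can be dropped from the statements called Claim~T and Claim~0-1 in \cite{HLV}. Our argument uses the symbolic coding, and does not address those claims for arbitrary exponentially mixing systems.

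\begin{thebibliography}{99}
\small
\bibitem{Abd} U. G. Abdulla, \emph{Wiener-type criterion for the removability of the fundamental singularity for the heat equation and its consequences}, arXiv:2501.00920.
\bibitem{ABB} D. Allen, S. Baker and B. B\'ar\'any, \emph{Recurrence rates for shifts of finite type}, arXiv:2209.01919.
\bibitem{BakFar} S. Baker and M. Farmer, \emph{Quantitative recurrence properties for self-conformal sets}, Proc. Amer. Math. Soc. 149 (2021).
\bibitem{BarSau} L. Barreira and B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.
\bibitem{Bos} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993), 617--631.
\bibitem{Bowen} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer.
\bibitem{CWW} Y. Chang, M. Wu and W. Wu, \emph{Quantitative recurrence properties and homogeneous self-similar sets}, Proc. Amer. Math. Soc. 147 (2019).
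\bibitem{ChaUg} J.-R. Chazottes and E. Ugalde, \emph{Entropy estimation and fluctuations of hitting and recurrence times for Gibbsian sources}, Discrete Contin. Dyn. Syst. Ser. B 5 (2005).
\bibitem{CheKle} N. Chernov and D. Kleinbock, \emph{Dynamical Borel--Cantelli lemmas for Gibbs measures}, Israel J. Math. 122 (2001), 1--27.
\bibitem{DenPhi} M. Denker and W. Philipp, \emph{Approximation by Brownian motion for Gibbs measures and flows under a function}, Ergodic Theory Dynam. Systems 4 (1984), 541--552.
\bibitem{Erd} P. Erd\H{o}s, \emph{On the law of the iterated logarithm}, Ann. of Math. 43 (1942), 419--436.
\bibitem{Fel} W. Feller, \emph{The general form of the so-called law of the iterated logarithm}, Trans. Amer. Math. Soc. 54 (1943), 373--402.
\bibitem{HeLV} Y. He, B. Li and S. Velani, \emph{Shrinking targets versus recurrence: a brief survey}, arXiv:2511.02377.
\bibitem{HLV} J. Huang, B. Li and S. Velani, \emph{Exponential mixing for Gibbs measures on self-conformal sets and applications}, arXiv:2504.00632.
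\bibitem{HLSW} M. Hussain, B. Li, D. Simmons and B. Wang, \emph{Dynamical Borel--Cantelli lemma for recurrence theory}, Ergodic Theory Dynam. Systems 42 (2022).
\bibitem{KLM} D. Khoshnevisan, D. A. Levin and P. J. M\'endez-Hern\'andez, \emph{Capacities in Wiener space, quasi-sure lower functions, and Kolmogorov's $\varepsilon$-entropy}, Stochastic Process. Appl. 118 (2008).
\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{On shrinking targets and self-returning points}, arXiv:2003.01361.
\bibitem{KleZhe} D. Kleinbock and J. Zheng, \emph{Dynamical Borel--Cantelli lemma for recurrence under Lipschitz twists}, Nonlinearity 36 (2023).
\bibitem{KS} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964), 248--251.
\bibitem{Kon} I. Kontoyiannis, \emph{Asymptotic recurrence and waiting times for stationary processes}, J. Theoret. Probab. 11 (1998), 795--811.
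\bibitem{LLSV} J. Levesley, B. Li, D. Simmons and S. Velani, \emph{Shrinking targets versus recurrence: the quantitative theory}, preprint (2024).
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. 73 (1996), 105--154.
\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\bibitem{PRS} T. Persson and A. Rodriguez Sponheimer, \emph{Strong Borel--Cantelli lemmas for recurrence}, preprint (2025).
\bibitem{PUZ} F. Przytycki, M. Urba\'nski and A. Zdunik, \emph{Harmonic, Gibbs and Hausdorff measures on repellers for holomorphic maps, I}, Ann. of Math. 130 (1989), 1--40.
\bibitem{Qua} C. Qualls, \emph{The law of the iterated logarithm on arbitrary sequences for stationary Gaussian processes and Brownian motion}, Ann. Probab. 5 (1977), 724--739.
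\bibitem{RS} A. Rodriguez Sponheimer, \emph{Limit laws for Poincar\'e recurrence and the shrinking target problem}, arXiv:2510.12596.
\bibitem{Web} M. Weber, \emph{The law of the iterated logarithm on subsequences---characterizations}, Nagoya Math. J. 118 (1990).
\end{thebibliography}

\end{document}
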